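# A sharp stability threshold for generalized entropy probes of quasiperiodic chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Tsallis entropies of eigenstates are used to locate mobility edges, and a recent first-order estimate places their asymptotic stability at $q>3/2$. We show that the threshold is $q=1$, for perturbations of the probabilities and of the Hamiltonian alike. For the former we obtain an optimal, nonperturbative bound that is independent of system size for every $q>1$. For the latter we add random disorder of strength $\epsilon$ to Aubry–André and generalized Aubry–André chains of length $N$. For $q>1$, we prove that the distribution of eigenstate entropies has one and the same limit along every path $N\to\infty$, $\epsilon\to0$. For $q\le1$, the two limits fail to commute when extended states are present. The entropy-gradient susceptibility therefore has a thermodynamic limit for $q>1$. As $q\to1^+$, this limit is nonzero exactly when localized and extended states coexist.

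## 1. Introduction

A quasiperiodic potential can localize a particle without any randomness. In the Aubry–André (AA) chain this happens at a single coupling for all energies [1,2]. In the generalized Aubry–André (GAA) chain, a mobility edge divides the spectrum into extended and localized parts [3,4]. These regimes are usually distinguished by computing participation ratios or Tsallis entropies [5] of the eigenvectors of a finite chain. Such a diagnostic is useful only if it has a large-size limit that tolerates small imperfections.

Goswami introduced an entropy-gradient susceptibility for this purpose [6] and then examined its stability [7]. To first order in a change $\delta p$ of a nearly uniform distribution, Ref. [7] bounds the entropy change by a multiple of $N^{3/2-q}\|\delta p\|_2$, and infers a threshold $q=3/2$. Sharp continuity bounds are known in trace distance [8,9], but converting them to the Euclidean distance costs a factor $\sqrt N$.

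Neither kind of bound controls a perturbation of the Hamiltonian, which can mix eigenvectors once it exceeds the level spacing. Indeed, arbitrarily weak disorder localizes the entire spectrum of an infinite chain [10,11]. Work on perturbed quasiperiodic chains has addressed Lyapunov exponents under noise [12], spectral types under decaying perturbations [13], and numerical scaling near the AA critical point [14]. We know of no earlier result on eigenstate entropies that is uniform in size as the disorder vanishes.

In this work we settle both stability questions. We first replace the estimate of Ref. [7] by an optimal size-independent inequality for all $q>1$. Our main result then shows that $q>1$ is exactly the range in which the entropies of the AA and GAA chains withstand weak disorder. It holds at every coupling and imposes no relation between size and disorder strength. As a consequence, we obtain a rigorous criterion for a mobility edge in terms of the susceptibility.

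The proof adapts two established methods. One is Jitomirskaya's interpolation argument [2], which was extended to the GAA chain in Ref. [4]. The other is the operator contraction method for random chains [10,15]. The new step is to join them at a distance of order $\ln^3(1/\epsilon)$, which excludes long-range hybridization uniformly in $N$.

Section 2 specifies the models and Section 3 the observables. Section 4 derives the optimal fluctuation bound. Section 5 treats weak disorder and its consequences for the susceptibility. Section 6 examines limiting cases, and Section 7 concludes.

## 2. Models

### 2.1. AA and GAA chains with weak disorder

With unit hopping, the clean Hamiltonian on $\ell^2(\mathbb Z)$ is

$$
(H_\theta\psi)(x)=-\psi(x+1)-\psi(x-1)+V(\theta+x\beta)\psi(x),\qquad
V(t)=\frac{\lambda\cos2\pi t}{1-\alpha\cos2\pi t},
\tag{1}
$$

where $\lambda>0$ and $0\le\alpha<1$. The AA chain is the case $\alpha=0$. Writing $\|t\|$ for the distance from $t$ to $\mathbb Z$, we assume that for some $c_0,\tau>0$,

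$$
\|m\beta\|\ge c_0m^{-\tau},\qquad \|2\theta+m\beta\|\ge c_0m^{-\tau}\qquad(m\ge1).
\tag{2}
$$

This covers $\beta=(\sqrt5-1)/2$ with every rational $\theta$ and with almost every $\theta$.

The finite chain $H_{N,\epsilon}$ is the restriction of $H_\theta+\epsilon w$ to $\{1,\dots,N\}$ with open ends, where $0\le\epsilon\le1$. The on-site energies $w_x$ are independent and have a common bounded density supported in $[-1,1]$. Their average is denoted by $\mathbb E$. All spectra lie in a fixed compact interval $I_0$. Constants $C,c>0$ never depend on $N$ or $\epsilon$.

At energy $E$, the one-step transfer matrix is

$$
T_y=\begin{pmatrix}v_y&-1\\1&0\end{pmatrix},\qquad v_y=V(\theta+y\beta)+\epsilon w_y-E .
$$

For an interval $I$, let $D_I$ and $G_I$ be the determinant and the inverse of the restriction of $H_{N,\epsilon}-E$ to $I$. Then $D_I$ is an entry of the product of the $T_y$ across $I$.

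### 2.2. Known properties of the clean chains

Let $\mu_\theta$ be the spectral measure of $H_\theta$ at site $0$, and let $\rho=\int_0^1\mu_\theta\,d\theta$ be the density of states. Denote the spectrum by $\Sigma$ and its extreme points by $E_\pm$. Set

$$
\mathcal E=\{E:\lambda+\alpha E<2\},\qquad \mathcal L=\{E:\lambda+\alpha E>2\}.
$$

We use the following published facts.

**(P1)** The measure $\rho$ has no atoms and has support $\Sigma$ [16].

**(P2)** In $\mathcal E$, every $H_\theta$ has purely absolutely continuous spectrum [4,17]. For $\alpha=0$ and $\lambda=2$, almost every $H_\theta$ has no eigenvalues [18].

**(P3)** For $E\in\Sigma\cap\mathcal L$, the Lyapunov exponent is [4,19]

$$
\gamma(E)=\ln\frac{\zeta_+}{1+\sqrt{1-\alpha^2}}>0,\qquad
\zeta_\pm=\frac{\lambda+\alpha E\pm\sqrt{(\lambda+\alpha E)^2-4\alpha^2}}{2}.
\tag{3}
$$

For each $\delta>0$, all sufficiently long products of $n$ clean transfer matrices have norm below $e^{(\gamma(E)+\delta)n}$, uniformly in $\theta$ [20].

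**(P4)** By Eq. (2) and Koksma's inequality [21], there is $a\in(0,1)$ such that, for all $t$ and all periodic $h$ of bounded variation,

$$
\Big|\sum_{m=1}^nh(t+m\beta)-n\int_0^1h\Big|\le Cn^{1-a}\operatorname{Var}h .
$$

## 3. Tsallis entropy and entropy-gradient susceptibility

For a probability vector $p$ on $N$ sites, define

$$
M_q=\sum_xp_x^q,\qquad S_q=\frac{1-M_q}{q-1},\qquad \tilde S_q=\frac{1-M_q}{1-N^{1-q}}\in[0,1].
$$

At $q=1$, $S_1$ is the Shannon entropy and $\tilde S_1=S_1/\ln N$. The moment $M_2$ is the inverse participation ratio.

Let $(E_k,\psi_k)$ be the real normalized eigenpairs of $H_{N,\epsilon}$, and let $\tilde S_q^{(k)}$ be the entropy of $p_x=\psi_k(x)^2$. The energy-resolved entropy distribution is

$$
\nu_q^{N,\epsilon}=\frac1N\sum_k\delta_{(E_k,\tilde S_q^{(k)})}.
$$

To describe its limit, put $\Pi(d\theta,dE)=d\theta\,\mu_\theta(dE)$ and, for $q>1$,

$$
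m_q(\theta,E)=\sum_{j\in\mathbb Z}\mu_{\theta+j\beta}(\{E\})^q .
\tag{4}
$$

Eigenvalues of $H_\theta$ are simple. Thus $m_q$ is the moment $M_q$ of the eigenfunction at $E$ if one exists, and is zero otherwise. Let $\nu_q$ be the distribution of $(E,1-m_q)$ under $\Pi$.

The susceptibility of Refs. [6,7] is the mean absolute slope of a coarse-grained entropy profile. We fix the coarse-graining to be a Gaussian window $\varphi_\sigma$ of width $\sigma$:

$$
\bar S_q(E)=\frac{\sum_k\varphi_\sigma(E-E_k)\tilde S_q^{(k)}}{\sum_k\varphi_\sigma(E-E_k)},\qquad
\chi_q=\frac1{E_+-E_-}\int_{E_-}^{E_+}|\bar S_q'(E)|\,dE .
\tag{5}
$$

## 4. Fluctuation stability under changes of the probabilities

We first compare two arbitrary probability vectors $p,p'$ at distance $\eta=\|p-p'\|_2$. No expansion in $\eta$ is made.

### 4.1. Upper bound for entropy fluctuations

Put $d_x=\max(p_x-p'_x,0)$. Since $p-d\le p'$, we have

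$$
M_q(p)-M_q(p')\le M_q(p)-M_q(p-d),\qquad \|d\|_2\le\min(\eta,1).
$$

For $1<q<3/2$, define

$$
C_q=\max_{0<t\le1}\frac{1-(1-t)^q}{t^{2q-2}}\in[1,q].
$$

Taking $t=d_x/p_x$ gives $p_x^q-(p_x-d_x)^q\le C_q\,p_x^{2-q}(d_x^2)^{q-1}$. By Hölder's inequality and $\sum_xp_x=1$, the sum over $x$ is at most $C_q\|d\|_2^{2q-2}$.

For $q\ge3/2$, we have $2q-2\ge1$. For $0\le t\le1$, the Cauchy–Schwarz inequality then gives

$$
-\frac{d}{dt}M_q(p-td)\le q\|d\|_2\Big[\sum_x(p_x-td_x)^{2q-2}\Big]^{1/2}
\le q\|d\|_2(1-t\|d\|_1)^{q-1}.
$$

Using $\|d\|_1\ge\|d\|_2$ and integrating over $t$ bounds the change by $1-(1-\|d\|_2)^q$.

Exchanging $p$ and $p'$, we obtain for every $N$

$$
\boxed{\;|S_q(p)-S_q(p')|\le\frac1{q-1}
\begin{cases}C_q\,\eta^{2(q-1)},&1<q<3/2,\\[2pt]
1-[1-\min(\eta,1)]^q,&q\ge3/2.\end{cases}\;}
\tag{6}
$$

### 4.2. Thermodynamic scaling and optimality

Let $p$ be uniform on $n$ sites. Obtain $p'$ by removing a fraction $t$ of the weight from each of them and spreading it evenly over the other $N-n$ sites. For $q>1$ and $N\to\infty$,

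$$
\eta\to t/\sqrt n,\qquad M_q(p)-M_q(p')\to n^{1-q}[1-(1-t)^q].
$$

There are three sectors.

1. For $q\ge3/2$, the choice $n=1$ saturates Eq. (6) at every $\eta\le1$.
2. For $1<q<3/2$, the maximizer $t$ in $C_q$ saturates Eq. (6) for every $n$, and hence at arbitrarily small distances. Neither the exponent nor the constant can be improved.
3. For $0<q\le1$, take $p'$ uniform on all sites instead. Then $\eta\le n^{-1/2}$, while $\tilde S_q(p')-\tilde S_q(p)\to1$. No size-independent continuity bound exists.

Stability therefore begins at $q=1$. At $q=3/2$ the optimal response only changes from a fractional power of $\eta$ to a linear one.

## 5. Fluctuation stability under weak disorder

We now perturb the Hamiltonian and establish the main result.

**Theorem.** *Assume Eq. (2).*

*(a) Let $q>1$, and let $\epsilon=\epsilon_N\ge0$ be any sequence tending to zero. For every continuous function $F$,*

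$$
\lim_{N\to\infty}\mathbb E\Big|\int F\,d\nu_q^{N,\epsilon}-\int F\,d\nu_q\Big|=0 .
\tag{7}
$$

*Moreover, $\Pi$-almost surely, $m_q>0$ if and only if $E\in\mathcal L$.*

*(b) Let $0<q\le1$ and $\rho(\mathcal E)>0$. For almost every $\theta$, the mean entropy $N^{-1}\sum_k\mathbb E\tilde S_q^{(k)}$ tends to zero for every fixed $\epsilon>0$, but has a positive lower limit for $\epsilon=0$.*

Sections 5.1–5.4 prove (a), and Section 5.5 proves (b).

### 5.1. Eigenstates seen from a random site

We use a randomly rooted description, in the spirit of local weak convergence [22]. Draw the disorder $w$, then a uniform index $k$, and then a site $x$ with probability $\psi_k(x)^2$. Write $\Pr$ and $\langle\cdot\rangle$ for probability and average over all three draws. Define

$$
\vartheta=\theta+x\beta \bmod 1,\qquad E=E_k,\qquad u(j)=\psi_k(x+j),
$$

with $u=0$ outside the chain and the sign fixed by $u(0)>0$.

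By completeness, $x$ is uniform and independent of $w$. Given $w$ and $x$, the energy is distributed according to the spectral measure $\mu_x^N$ of $H_{N,\epsilon}$ at $x$. Summing over $k$ and $x$ gives, for any set $Z$ of sites and any function $h$,

$$
\Big\langle\frac{u(j)^2}{u(0)^2}\Big\rangle\le1,\qquad
\Big\langle\sum_{y\in Z}\psi_k(y)^2\Big\rangle=\frac{|Z|}N,\qquad
\langle h(E)M_q\rangle=\langle h(E)u(0)^{2q-2}\rangle .
\tag{8}
$$

If $x$ is farther than $n$ from the ends, the $n$th moments of $\mu_x^N$ and $\mu_\vartheta$ differ by $O(\epsilon)$. The latter moment is continuous in $\vartheta$, and the phases are equidistributed. Polynomial approximation therefore shows that, uniformly in $w$,

$$
\text{the law of }(\vartheta,E)\text{ given }w\text{ converges weakly to }\Pi
\quad(N\to\infty,\ \epsilon\to0).
\tag{9}
$$

The main task is to show that states in $\mathcal L$ leave no weight far from the root:

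$$
\lim_{r\to\infty}\limsup_{N\to\infty}\Big\langle\mathbf 1_{\mathcal L}(E)\sum_{|j|>r}u(j)^2\Big\rangle=0 .
\tag{10}
$$

### 5.2. Decay at intermediate distances

**Lemma.** *Fix $E_0\in\Sigma\cap\mathcal L$ and $B>0$. There are an open interval $J\ni E_0$ and $g>0$ such that the following holds for all large $n$ and all $\epsilon\le e^{-5n}$. Let $x,y$ be sites with $|x-y|>2n$, each at distance at least $3n$ from the ends. Suppose that all distinct $s,s'$ in $\mathcal S=[x-n,x+n]\cup[y-n,y+n]$ satisfy*

$$
\|(s-s')\beta\|\ge n^{-B},\qquad \|2\theta+(s+s')\beta\|\ge n^{-B}.
\tag{11}
$$

*Then every eigenvector $\psi$ of $H_{N,\epsilon}$ with energy in $J$ obeys, for $z=x$ or for $z=y$,*

$$
|\psi(z)|\le e^{-gn}\max_{|z'-z|\le4n}|\psi(z')| .
\tag{12}
$$

*Proof.* Put $\gamma=\gamma(E_0)$, $\delta=\min(\gamma,1)/10$ and $\ell=4n+1$. At one fixed length, the strict bound in (P3) survives small changes of the energy and the potential. Submultiplicativity then gives

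$$
|D_I|\le Ce^{(\gamma+\delta)|I|}
\tag{13}
$$

for all intervals $I$, all small $\epsilon$, and all $E$ in a small interval $J\subset\mathcal L$ around $E_0$. Shrink $J$ so that the expression in Eq. (3) exceeds $\gamma-\delta/2$ throughout it.

For a lower bound, take $I_s=[s-2n,s+2n]$ and let $D^0_{I_s}$ be the clean determinant. Multiply each row by the denominator of its potential. The resulting determinant is a trigonometric polynomial in $\theta+s\beta$ of degree at most $\ell$, and it is even by reflection about $s$. Hence

$$
D^0_{I_s}\prod_{z\in I_s}[1-\alpha\cos2\pi(\theta+z\beta)]=Q(\xi_s),\qquad
\xi_s=\cos2\pi(\theta+s\beta),
$$

where the polynomial $Q$ does not depend on $s$. Its coefficient of degree $\ell$ is the tridiagonal determinant with diagonal entries $\lambda+\alpha E$ and off-diagonal entries $\alpha$. That determinant equals $\sum_{i=0}^\ell\zeta_+^i\zeta_-^{\ell-i}\ge\zeta_+^\ell$. Since $\mathcal S$ has $\ell+1$ elements, Lagrange interpolation gives

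$$
\zeta_+^\ell\le\sum_{s\in\mathcal S}\frac{|Q(\xi_s)|}{\prod_{s'\ne s}|\xi_s-\xi_{s'}|}.
$$

Now

$$
|\xi_s-\xi_{s'}|=\tfrac12\,|2\sin\pi(s-s')\beta|\;|2\sin\pi(2\theta+(s+s')\beta)| .
$$

Apply (P4) on each block of $\mathcal S$ to $h(t)=\ln[2\sin(\pi\max(\|t\|,n^{-B}))]$. This function has nonnegative mean and variation $O(\ln n)$, and omitting the term $s'=s$ costs at most $\ln2$. By Eq. (11), every denominator above is therefore at least $2^{-\ell}e^{-o(\ell)}$.

Also by (P4), the product over $z\in I_s$ equals $[(1+\sqrt{1-\alpha^2})/2]^\ell e^{o(\ell)}$. Thus some $s\in\mathcal S$ has $|D^0_{I_s}|\ge e^{\gamma(E)\ell-o(\ell)}$.

The derivative of a determinant with respect to one on-site energy is the product of the two flanking determinants. Equation (13) therefore gives $|D_{I_s}-D^0_{I_s}|\le C\epsilon\ell e^{(\gamma+\delta)\ell}$. Since $\epsilon\le e^{-\ell}$, it follows that $|D_{I_s}|\ge e^{(\gamma-\delta)\ell}$.

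Let $z\in\{x,y\}$ be the site within distance $n$ of $s$, and write $I_s=[z_-,z_+]$. Cramer's rule gives

$$
|\psi(z)|\le\frac{|D_{[z+1,z_+]}|\,|\psi(z_--1)|+|D_{[z_-,z-1]}|\,|\psi(z_++1)|}{|D_{I_s}|}.
$$

Both intervals in the numerator have at most $3n$ sites. The two coefficients are therefore at most $Ce^{-(\gamma-7\delta)n}$, which proves Eq. (12) with $g=\gamma/4$. ∎

To apply the lemma, fix $A>\max(2,\tau/a)$, $B=4A$ and $0<\kappa<1/2$. Call a site $x$ *nonresonant* if

$$
\|2\theta+m\beta\|\ge\kappa(1+|m-2x|)^{-A}\qquad(2\le m\le2N).
$$

By Eq. (2), a given $m$ excludes at most $h(2\theta+m\beta)$ sites, where now

$$
h(t)=\mathbf 1_{\|t\|<\kappa}\left[\frac{\kappa}{\max(\|t\|,c_0(2N)^{-\tau})}\right]^{1/A}.
$$

Here $\int h\le4\kappa$ and $\operatorname{Var}h\le CN^{\tau/A}$. By (P4), the fraction of resonant sites is at most $8\kappa+o(1)$.

By (P1) and compactness, choose a finite union $\mathcal U$ of the intervals $J$ with $\rho(\overline{\mathcal L}\setminus\mathcal U)\le\kappa$, and let $g$ be the smallest of their rates. Put $\Lambda=[6N^{2/3},N-6N^{2/3}]$. Let $\mathcal G$ be the event that $E\in\mathcal U$, that $x\in\Lambda$ is nonresonant, and that

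$$
|u(j)|\le\kappa^{-1}(1+|j|)\,u(0)\quad\text{for all }j.
\tag{14}
$$

By Eq. (8) and Markov's inequality, Eq. (14) fails with probability at most $C\kappa^2$. Together with Eq. (9), this gives

$$
\limsup_N\Pr(E\in\mathcal L,\ \mathcal G\text{ fails})\le C\kappa .
$$

Set $R=\lfloor(\tfrac15\ln(1/\epsilon))^3\rfloor$, with $R=\infty$ when $\epsilon=0$. On $\mathcal G$, consider $j$ with $r_0\le|j|\le R$ and $x+j\in\Lambda$, where $r_0$ is large and depends on $\kappa$ but not on $N$ or $\epsilon$. Put $n=\lfloor|j|^{1/3}\rfloor$, so that $\epsilon\le e^{-5n}$.

For every $y$ within $4n^2$ of $x+j$, the set $\mathcal S$ satisfies $|s-s'|\le3|j|$ and $|s+s'-2x|\le5|j|$. Equation (2) and nonresonance then imply Eq. (11). Equation (14) rules out Eq. (12) at $z=x$, so Eq. (12) holds at each such $y$. Iterating it $n$ times from $x+j$, and using $|u|\le1$, yields

$$
|u(j)|\le e^{-gn^2}\le e^{-g|j|^{2/3}/2}
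\qquad(r_0\le|j|\le R,\ x+j\in\Lambda).
\tag{15}
$$

### 5.3. Decay at large distances

Beyond $R$ we use the disorder itself. We show that for $\epsilon>0$ and $0\le i<j$,

$$
\big\langle|u(j)/u(i)|^{1/2}\big\rangle\le C\epsilon^{-5/2}e^{-c\epsilon^2(j-i)} .
\tag{16}
$$

The ratio is set to zero if $x+j>N$. The same bound holds to the left of the root. The ingredients are standard [10,15,23,24], but we give the argument because the polynomial dependence on $\epsilon$ is essential.

*Transfer matrices.* Let $SL(2,\mathbb R)$ act unitarily on $L^2(\mathbb R^2)$ by $\pi(T)h=h\circ T^{-1}$. Let $U(t)$ represent the shear $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, let $\mathcal R$ represent the rotation by a right angle, and put $K=\mathbb EU(\epsilon w_1)$. Then $\pi(T_y)=U(v_y)\mathcal R$. Since $K$ commutes with every $U(t)$, the mean of two consecutive steps has norm $\|K\mathcal RK\|$, whatever the background potential.

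Because $w_1$ has a density,

$$
1-|\mathbb Ee^{i\epsilon w_1\xi}|^2\ge c\min(\epsilon^2\xi^2,1)\ge\tfrac14c\epsilon^2|e^{2i\xi}-1|^2 .
$$

The spectral theorem for $U(t)$ therefore gives

$$
\|h\|^2-\|Kh\|^2\ge c\epsilon^2\Delta(h)^2,\qquad \Delta(h)=\|U(2)h-h\| .
$$

The cone $Y=\{(\xi_1,\xi_2):|\xi_1|<|\xi_2|\}$ and its images under the shears with $t=\pm2$ are pairwise disjoint. For a unit vector $h$, this implies $3\int_Y|h|^2\le1+4\Delta(h)$. The rotation exchanges $Y$ with its complement, up to a null set. Adding the same inequality for $\mathcal Rh$ gives, for general $h$,

$$
\Delta(h)+\Delta(\mathcal Rh)\ge\|h\|/4 .
$$

Since $\Delta(Kh)\le\Delta(h)$, we obtain

$$
\|h\|^2-\|K\mathcal RKh\|^2\ge c\epsilon^2\big[\Delta(Kh)^2+\Delta(\mathcal RKh)^2\big]
\ge c'\epsilon^2\|K\mathcal RKh\|^2 .
$$

Thus $\|K\mathcal RK\|\le e^{-c\epsilon^2}$. If $h$ is the normalized indicator of the unit disc, the overlap of a disc with an ellipse gives $(h,\pi(T)h)\ge\|T\|^{-1}$. By independence, a product $T$ of $n$ steps satisfies

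$$
\mathbb E\|T\|^{-1}\le Ce^{-c\epsilon^2n}.
\tag{17}
$$

*Green functions.* For $E\in I_0$, the variable $v_y$ is bounded and has density at most $C/\epsilon$. Hence, for fixed real $s,s'$,

$$
\mathbb E|sv_y+s'|^{-1/2}\le C\epsilon^{-1/2}\max(|s|,|s'|)^{-1/2}.
\tag{18}
$$

For $y_1<y_2$, write $D_{[y_1,y_2]}=(v_{y_2},-1)\,T\,(v_{y_1},1)^{\mathsf T}$, where $T$ is the product over the interior sites. Apply Eq. (18) to $v_{y_2}$, and then to $v_{y_1}$ in the row of $T$ that contains its largest entry. With Eq. (17), this gives

$$
\mathbb E|D_I|^{-1/2}\le C\epsilon^{-1}e^{-c\epsilon^2|I|}.
$$

This bound also holds for $|I|\le1$. For $I=[y_1,N]$, Cramer's rule gives

$$
|G_I(y_1,y)|=|G_I(y,y)|\,/\,|D_{[y_1,y-1]}| .
$$

The denominator is independent of $w_y$, and $G_I(y,y)=(v_y+s')^{-1}$ with $s'$ independent of $w_y$. Another use of Eq. (18) yields

$$
\mathbb E|G_I(y_1,y)|^{1/2}\le C\epsilon^{-3/2}e^{-c\epsilon^2(y-y_1)} .
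\tag{19}
$$

*Eigenvectors.* Integrating $\mu_x^N$ over the on-site energy at $x$ produces Lebesgue measure [24]. Therefore any $h\ge0$ that does not depend on $w_x$ satisfies

$$
\mathbb E\int h\,d\mu_x^N\le C\epsilon^{-1}\int_{I_0}\mathbb Eh(E)\,dE .
$$

Take $I=[x+i+1,N]$, which does not contain $x$. The last inequality shows that $E$ is almost surely not an eigenvalue of the restriction to $I$. The eigenvalue equation then gives $u(j)/u(i)=G_I(x+i+1,x+j)$. Applying the inequality to the square root of the modulus of this Green function, and using Eq. (19), proves Eq. (16).

### 5.4. Thermodynamic limit for $q>1$

We can now join the two ranges of distance. On $\mathcal G$, if some $j>R$ has $x+j\in\Lambda$, then $x+R\in\Lambda$ as well. Equation (15) gives

$$
u(j)^2\le|u(j)|^{1/2}\le e^{-gR^{2/3}/4}\,|u(j)/u(R)|^{1/2}.
$$

Sum this using Eq. (16), and treat $j<-R$ in the same way. By Eq. (8), the mean weight outside $\Lambda$ is $O(N^{-1/3})$. For $r\ge r_0$ we find

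$$
\Big\langle\mathbf 1_{\mathcal L}\sum_{|j|>r}u(j)^2\Big\rangle
\le C\kappa+\sum_{|j|>r}e^{-g|j|^{2/3}}+C\epsilon^{-9/2}e^{-gR^{2/3}/4}+o(1).
\tag{20}
$$

The third term is absent for $\epsilon=0$. Otherwise it tends to zero, because $R^{2/3}$ is of order $\ln^2(1/\epsilon)$. Letting $N\to\infty$, then $r\to\infty$, then $\kappa\to0$ proves Eq. (10).

The unit ball of $\ell^2(\mathbb Z)$ is compact under coordinatewise convergence. Take any subsequential limit of the law of $(\vartheta,E,u)$. By Eq. (9), its $(\vartheta,E)$ marginal is $\Pi$. Also $H_\vartheta u=Eu$ almost surely, since before the limit the $j$th component of this equation has mean error $O(\epsilon+(1+|j|)/N)$.

Outside $\mathcal L$, (P1) and (P2) show that $E$ is almost surely not an eigenvalue, so $u=0$. Inside $\mathcal L$, whose boundary is $\rho$-null, Eq. (10) gives $\|u\|_2=1$. Thus $u$ is the normalized eigenfunction there. In both cases

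$$
u(j)^2=\mu_{\vartheta+j\beta}(\{E\})\quad\text{for all }j.
\tag{21}
$$

This determines the limit uniquely and proves the last assertion of (a).

The truncated moment $M_q^{(r)}=\sum_{|j|\le r}|u(j)|^{2q}$ is continuous in $u$. By Eq. (8),

$$
0\le\langle M_q-M_q^{(r)}\rangle\le
\Big\langle\mathbf 1_{\mathcal L}\sum_{|j|>r}u(j)^2\Big\rangle
+\big\langle\mathbf 1_{\mathcal L^c}\,u(0)^{2q-2}\big\rangle .
$$

The first term is controlled by Eq. (10). The second tends to zero because $u=0$ outside $\mathcal L$ in the limit and $q>1$. Since $N^{1-q}\to0$, the triple $(\vartheta,E,\tilde S_q)$ converges in law to $(\vartheta,E,1-m_q)$.

To obtain self-averaging, approximate $F(E,1-m_q(\vartheta,E))$ within $\delta$ in $L^1(\Pi)$ by a continuous function $F_1(\vartheta,E)$. Then

$$
\limsup_N\langle|F(E,\tilde S_q)-F_1(\vartheta,E)|\rangle\le\delta .
$$

Given $w$, the mean of $F$ is $\int F\,d\nu_q^{N,\epsilon}$, while the mean of $F_1$ converges uniformly by Eq. (9). The upper limit in Eq. (7) is therefore at most $2\delta$. This proves (a).

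### 5.5. Instability for $q\le1$

Fix $\epsilon>0$ and put $t_r=\sum_{|j|>r}u(j)^2$. Equation (16) with $i=0$ shows that $\sup_N\langle t_r\rangle\to0$ as $r\to\infty$. Concavity gives

$$
M_q\le(2r+1)^{1-q}+N^{1-q}t_r^q\quad(q<1),\qquad
S_1\le\ln(4r+2)+t_r\ln N .
$$

Hence $\langle\tilde S_q\rangle\to0$.

Now let $\epsilon=0$. Choose a Lipschitz function $0\le h\le1$, compactly supported in $\mathcal E$, with $\int h\,d\rho>0$. Let $\omega_\theta(\eta)$ be the supremum of $\int_Oh\,d\mu_\theta$ over open sets $O$ of Lebesgue measure at most $\eta$. By (P2), $\omega_\theta(\eta)\to0$ as $\eta\to0$.

For $N/4\le x\le3N/4$, the measures $\mu_x^N$ and $\mu_{\theta+x\beta}$ have equal moments up to order $N/4$. By Jackson's approximation theorem, their integrals of a function with Lipschitz constant $L$ differ by at most $CL/N$.

For an integer $b\ge1$, let $Z_x$ be the set of eigenvalues with $\psi_k(x)^2>b/N$. It has at most $N/b$ points. The test function

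$$
h(E)\max\big(0,\,1-N\operatorname{dist}(E,Z_x)/\sqrt b\big)
$$

is nonzero on an open set of measure at most $2/\sqrt b$. Consequently,

$$
\sum_{E_k\in Z_x}h(E_k)\psi_k(x)^2\le\omega_{\theta+x\beta}(2/\sqrt b)+C/\sqrt b+C/N .
$$

Average over these $x$. For almost every $\theta$, Birkhoff's theorem replaces $\omega$ by its phase average, which is small for large $b$. The same sum taken over all eigenvalues has average tending to $\int h\,d\rho>0$. For some $b$ and all large $N$, it follows that

$$
\Pr\big(u(0)^2\le b/N\big)\ge c>0 .
$$

Equation (8) now gives $\langle M_q\rangle\ge c(N/b)^{1-q}$ for $q<1$. Likewise, $\langle S_1\rangle=\langle-\ln u(0)^2\rangle\ge c\ln(N/b)$. Thus $\liminf_N\langle\tilde S_q\rangle>0$, which proves (b).

### 5.6. Implications for mobility-edge detection

Fix $q>1$ and $\sigma>0$. Divided by $N$, the numerator and denominator of $\bar S_q$ in Eq. (5) converge in probability by Eq. (7), as do their derivatives. The convergence is uniform on $[E_-,E_+]$ by equicontinuity, and the denominator stays away from zero. Hence $\chi_q$ converges in probability to a constant $\chi_q^\infty$, which is the same along every path $N\to\infty$, $\epsilon\to0$.

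As $q\to1^+$, part (a) gives $m_q\to\mathbf 1_{\mathcal L}$ almost surely. By dominated convergence, the limiting profile and its derivative tend to those of

$$
\bar S_*(E)=\frac{\int_{\mathcal L^c}\varphi_\sigma(E-E')\,\rho(dE')}{\int\varphi_\sigma(E-E')\,\rho(dE')}.
$$

The derivative of $\bar S_*$ is $\sigma^{-2}$ times the covariance of $\mathbf 1_{\mathcal L^c}(E')$ and $E'$, taken under the normalized weight $\varphi_\sigma(E-E')\rho(dE')$.

Let $f=\rho(\mathcal L)$ be the localized fraction. If $f$ is $0$ or $1$, the covariance vanishes. If $0<f<1$, the covariance is strictly negative, because $\mathcal L^c$ is a left half-line. Therefore

$$
\chi_*:=\lim_{q\to1^+}\chi_q^\infty=\frac{\bar S_*(E_-)-\bar S_*(E_+)}{E_+-E_-},
\qquad \chi_*>0\iff0<f<1 .
\tag{22}
$$

When $0<f<1$, (P1) places the mobility edge strictly between $E_-$ and $E_+$. As $\sigma\to0$, the window centred at $E_\pm$ concentrates there, so $\bar S_*(E_-)\to1$ and $\bar S_*(E_+)\to0$. We conclude that

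$$
\boxed{\;\lim_{\sigma\to0}(E_+-E_-)\,\chi_*=
\begin{cases}1,&\text{if localized and extended states coexist},\\0,&\text{otherwise}.\end{cases}\;}
\tag{23}
$$

This exact criterion is reached inside the range $1<q<3/2$, where the first-order estimate of Ref. [7] grows with $N$.

## 6. Analytical insights from limiting cases

If $f=0$, the limiting entropy equals one at almost every energy, and $\chi_q^\infty=0$ for every $q>1$. This includes the critical AA chain.

If $f=1$, the entropies converge to the size-independent values $1-m_q$. These can vary with energy, so a nonzero susceptibility at fixed $q$ does not by itself establish coexistence. The limit $q\to1^+$ removes this variation.

If $0<f<1$, the limiting entropy distribution tends to $f\delta_0+(1-f)\delta_1$ as $q\to1^+$. Its variance tends to $f(1-f)$. This coexistence factor, which Ref. [7] associates with the susceptibility, is thus exactly the limiting entropy variance.

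Finally, smallness of the perturbation alone would not give the theorem. Take a sequence of lengths with $\|2\theta+(N+1)\beta\|\to0$, and shift $\theta$ by $o(1)$ so that this quantity vanishes. The shift is a uniformly small perturbation of the potential, and it makes the chain mirror symmetric. Such symmetries are a known obstruction to localization [25].

Every eigenvector is now even or odd, so every local limit in Section 5.4 has $\|u\|_2^2\le1/2$. It is still a multiple of the eigenfunction, whence $u(0)^2\le\frac12\mu_\vartheta(\{E\})$. By Eq. (8), the mean of $M_q$ is asymptotically at most $2^{1-q}$ times its unperturbed limit. Whenever $f>0$, a tuned perturbation of vanishing size therefore destroys stability for every $q>1$.

## 7. Conclusion

The stability threshold for Tsallis entropy probes is $q=1$. For changes of the probabilities, Eq. (6) is the optimal size-independent bound. For the AA and GAA chains, the full energy-resolved entropy distribution has a thermodynamic limit that is stable under weak random disorder when $q>1$. For $q\le1$ this stability fails, at almost every phase, whenever extended states are present. The susceptibility inherits the limit and yields the exact coexistence criterion in Eq. (23).

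The disorder theorem assumes open ends, Diophantine parameters and a bounded disorder density, and it gives no rate of convergence. Such rates, and extensions to other quasiperiodic potentials, remain to be found.
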